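\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\A{\mathfrak{A}}
\def\SS{\mathfrak{S}}
\def\Cl{\mathrm{Cl}}
\def\Sym{\mathrm{Sym}}
\def\Aut{\mathrm{Aut}}
\def\Ext{\mathrm{Ext}}

\title[Threefolds with an action of the Klein group]{Rationally connected threefolds with an action of the Klein simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list all rationally connected threefolds with a faithful action of the simple group of order $168$ up to equivariant birational equivalence, and apply this to the embeddings of this group into the space Cremona group.
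\end{abstract}

\maketitle

\section{Introduction}

A finite subgroup of the space Cremona group acts on a three-dimensional Mori fiber space, and the hardest spaces to control are the Fano threefolds. This led Przyjalkowski and Shramov~\cite{PS} to ask which Fano threefolds of a given family carry an action of a given simple non-abelian group. They answered this for double quadrics. For all simple non-abelian groups except $\A_5$, $\A_6$ and $\mathrm{PSL}_2(\mathbf{F}_7)$, Prokhorov~\cite{Pr12} found all Fano models: there are seven of them.

In this paper we treat the Klein group
$$G=\mathrm{PSL}_2(\mathbf{F}_7)$$
in all families at once, including the non-Gorenstein ones, for which no classification is available. Let $f_4$ and $f_6$ be the invariants of degree $4$ and $6$ of a three-dimensional representation $W_3$ of $G$, that is, the Klein quartic and its Hessian. Let $W_6$ be the irreducible six-dimensional representation of $G$, and let $W_4$ be an irreducible four-dimensional representation of $\mathrm{SL}_2(\mathbf{F}_7)$.

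\begin{theorem}\label{main}
Let $X$ be a rationally connected threefold with a faithful action of $G$. Then, up to an automorphism of $G$, the threefold $X$ is $G$-birational to one of the following.
\begin{itemize}
\item[(i)] A conic bundle over $\P(W_3)$, or over the del Pezzo surface $S_2$ given by $w^2=f_4$.
\item[(ii)] A del Pezzo fibration $w^2=a(u)f_4$, where $a$ is a polynomial of degree $2n\geqslant 4$ without multiple roots.
\item[(iii)] The space $\P(W_4)$, or its double cover branched over the unique invariant quartic.
\item[(iv)] The variety $V_{22}$ of polar hexagons of the Klein quartic.
\item[(v)] A terminal intersection of the invariant quadric in $\P(W_6)$ with a member of the pencil of invariant cubics.
\item[(vi)] One of the hypersurfaces
\begin{align}
&w^2=t^4+f_4 &&\text{in }\P(1^4,2),\label{e1}\\
&w^2=y^3+ayf_4+f_6 &&\text{in }\P(1^3,2,3),\label{e2}\\
&w^2=t^6+at^2f_4+f_6 &&\text{in }\P(1^4,3),\label{e3}\\
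&s^4+as^2t^2+t^4=f_4,\quad a\neq\pm2, &&\text{in }\P^4,\label{e4}\\
&y_1^3+y_2^3+(\alpha y_1+\beta y_2)f_4+f_6=0 &&\text{in }\P(1^3,2,2),\label{e5}
\end{align}
where $a,\alpha,\beta\in\C$, and $G$ acts only on the variables of $f_4$ and~$f_6$.
\end{itemize}
\end{theorem}

\begin{remark}
All these threefolds are rationally connected, see Lemma~\ref{sing}. In particular, the only non-Gorenstein Fano threefolds one needs are the sextics~\eqref{e5}. We do not claim that different values of the parameters give different actions.
\end{remark}

Several parts of this picture were known. Cheltsov and Shramov~\cite{CS} proved that $\P(W_4)$, $V_{22}$ and $\P^2\times\P^1$ give three non-conjugate embeddings of $G$ into the Cremona group. Another rational model is the $28$-nodal member of~\eqref{e2}, see~\cite{ACPS}. The del Pezzo fibrations were constructed by Ahmadinezhad~\cite{Ah} and classified by Krylov~\cite{Kr}. For the larger group $\mathrm{PGL}_2(\mathbf{F}_7)$ all models were found by Fuentes~\cite{Fu}, and actions of $\mathrm{SL}_2(\mathbf{F}_7)$ were studied in~\cite{BCDP}. What is new in Theorem~\ref{main} is that the list of Fano models is complete.

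\begin{corollary}\label{cremona}
Every rational threefold with a faithful action of $G$ is $G$-birational to one of the following: a conic bundle with a rational section; $\P(W_4)$; $V_{22}$; one of finitely many members of the families \textup{(v)}, \eqref{e2} and~\eqref{e3}; a fibration~\textup{(ii)} with $n=2$; a hypersurface~\eqref{e5} that is not quasi-smooth.
\end{corollary}

We do not decide which of the threefolds in the last three items are rational. Thus Corollary~\ref{cremona} does not yet give the exact list of conjugacy classes of $G$ in the Cremona group, but it confines the question to explicit equations.

The paper is organized as follows. In~\S\ref{prelim} we collect facts about $G$ and its actions. In~\S\ref{small} and~\S\ref{large} we deal with Gorenstein Fano threefolds; the first of these sections follows the scheme of~\cite{Pr12}, and the second uses equivariant smoothings. In~\S\ref{nonG} we study non-Gorenstein threefolds by means of the surfaces fixed by the involutions of~$G$. This leaves two cases, which are settled in~\S\ref{elliptic} and~\S\ref{game}. In~\S\ref{rat} we prove Corollary~\ref{cremona}.

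\subsection*{Notation and conventions}
The ground field is $\C$. A \emph{$G$-Fano threefold} is a terminal Fano threefold $X$, not necessarily Gorenstein, with a faithful action of $G$ such that $\Cl(X)^G$ has rank~$1$. We put
$$H=-K_X,\quad d=H^3,\quad V=H^0(X,H),\quad h=\dim V.$$
Degrees of curves and divisors are taken with respect to $H$. A $G$-threefold is \emph{fibered} if it is $G$-birational to a $G$-Mori fiber space over a curve or a surface. This holds whenever it has an equivariant rational map whose general fiber is a rational curve or surface. A \emph{half-point} is a singularity of type $\frac12(1,1,1)$.

\section{Preliminaries}\label{prelim}

We use the following facts, see~\cite{Atlas}. The irreducible representations of $G$ are the trivial one $I$, and $W_3$, $W_3^\vee$, $W_6$, $W_7$, $W_8$. The outer automorphism swaps $W_3$ and $W_3^\vee$, and we distinguish them only when necessary. The faithful irreducible representations of $\mathrm{SL}_2(\mathbf{F}_7)$ have dimensions $4$, $6$ and $8$, and those of dimension $6$ are symplectic. One has
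\begin{align*}
\Sym^2W_3&=W_6, & \Sym^2W_6&=I\oplus 2W_6\oplus W_8,\\
W_3\otimes W_6&=W_3^\vee\oplus W_7\oplus W_8, & \Sym^2W_7&=I\oplus 2W_6\oplus W_7\oplus W_8,\\
\Lambda^2W_7&=W_3\oplus W_3^\vee\oplus W_7\oplus W_8, & \Sym^2W_8&=I\oplus 2W_6\oplus W_7\oplus 2W_8,
\end{align*}
and $\dim(\Sym^3W_6)^G=2$. The invariants of $W_3$ are generated by forms $f_4,f_6,f_{14},f_{21}$ of the indicated degrees. The $21$ involutions of $G$ are conjugate, have trace $-1$ on $W_3$, and fix the $21$ lines $f_{21}=0$. Each of them commutes with four other involutions. The proper subgroups of index less than $21$ are $\SS_4$, the non-abelian group $F_{21}$ of order $21$, and $\A_4$, of index $7$, $8$ and $14$. On a smooth curve with a faithful action of $G$ all orbits have length at least~$24$.

By the equivariant minimal model program~\cite{Pr21}, a rationally connected $G$-threefold is either fibered or $G$-birational to a $G$-Fano threefold.

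\begin{lemma}\label{fibered}
A fibered rationally connected $G$-threefold is $G$-birational to a threefold from Theorem~\ref{main}\textup{(i)} or~\textup{(ii)}.
\end{lemma}
\begin{proof}
The group $G$ acts faithfully on the base of a conic bundle, and its only minimal rational surfaces are $\P(W_3)$ and $S_2$, see~\cite{DI}. A del Pezzo fibration is $G$-birational to $\P^2\times\P^1$ or to $w^2=a(u)f_4$ by~\cite[Theorem~1.9]{Kr}. If $\deg a\leqslant2$, the latter is a conic bundle over $\P(W_3)$ or~$S_2$.
\end{proof}

\begin{lemma}\label{fixed}
On a terminal threefold with a faithful action of $G$, no Gorenstein singular point is fixed, no curve is fixed pointwise, and no rational curve is invariant.
\end{lemma}
\begin{proof}
The tangent space at a fixed Gorenstein singular point would be $I\oplus W_3$. The invariant local equation has no terms of degree at most $3$ involving $W_3$, so the point is not cDV. A pointwise fixed curve would give a faithful two-dimensional representation of~$G$. Finally, $G$ acts trivially on~$\P^1$.
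\end{proof}

\begin{lemma}\label{local}
Let $X$ be a non-Gorenstein $G$-Fano threefold. Its basket consists of $N\leqslant15$ half-points. Let $p$ be a non-Gorenstein point with stabilizer~$\Gamma$.
\begin{itemize}
\item[(i)] Either $p$ is a half-point $\C^3_{x,y,z}/\pm1$, or $\Gamma=\SS_4$ and $p$ is the quotient of $x^2+y^2+z^2+t^2=0$ by $\frac12(1,1,1,0)$, which contributes $2$ to~$N$. The group $\Gamma$ acts irreducibly on the three-dimensional space $\OO_X(H)\otimes\C(p)$.
\item[(ii)] If $\Gamma\supset\A_4$, then in suitable coordinates the three involutions of $\A_4$ are induced by the sign changes of $x$, of $y$, and of~$z$.
\end{itemize}
\end{lemma}
\begin{proof}
One has $24=c_1c_2+\sum(r_i-1/r_i)$, where the sum is over the basket~\cite{Re}, and $c_1c_2>0$ by~\cite{IJL}. So the basket has at most $15$ points, and $\Gamma$ is $G$, $\SS_4$, $F_{21}$ or $\A_4$. Let $r$ be the index of~$p$. A central extension $\tilde\Gamma$ of $\Gamma$ by $\mu_r$ acts faithfully on the tangent space of the index one cover. Its center is $\mu_r$. By the classification of terminal singularities, the eigenspaces of $\mu_r$ have dimension at most $3$, and a three-dimensional one exists if and only if $r=2$.

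Suppose that all irreducible summands have dimension at most~$2$. Then $\Gamma$ embeds into a product of copies of $\mathrm{PGL}_2(\C)$, so it is $\A_4$ or $\SS_4$. The commutator of the lifts of two involutions of $\A_4$ is a central involution with determinant $1$ on each summand. So $r$ is even and $r\neq2$, which contradicts $7(r-1/r)<24$. Hence $r=2$, and the three-dimensional eigenspace is irreducible.

If the index one cover is singular, then by the classification the quadratic part of its equation is non-zero on this eigenspace, hence non-degenerate there. This excludes $G$ and $F_{21}$, and (i) follows from $N\leqslant15$. In (ii), the preimage of the four-group is diagonal, and is generated by $-1$ and by commutators with an element permuting $x,y,z$ cyclically. So it is $\{\pm1\}^3$ and acts trivially on~$t$.
\end{proof}

The next lemma is an equivariant form of an argument of Alexeev~\cite{Al}. We use his result that if $\M$ is a mobile linear system on a threefold and the pair $(X,\M)$ is terminal, then $\M$ is Cartier and has only isolated base points.

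\begin{lemma}\label{mobile}
Let $X$ be a $G$-Fano threefold, and let $\M\subset|H|$ be an invariant linear system of positive dimension. Suppose that $\M$ has a fixed component, or that $(X,\M)$ is not canonical. Then $X$ is fibered or $G$-birational to a Gorenstein $G$-Fano threefold.
\end{lemma}
\begin{proof}
Take an equivariant resolution on which the mobile part $\tilde\M$ is free. Then $K+\tilde\M$ is not pseudo-effective. The equivariant $(K+\tilde\M)$-MMP ends with a $G$-Mori fiber space $X'$ and a terminal pair $(X',\M')$. If the base is a point, then $-K_{X'}\equiv r\M'$ with $r>1$ and $\M'$ Cartier. Suppose that $X'$ is not Gorenstein. Its Gorenstein index is $2$ by Lemma~\ref{local}. By Sano's classification~\cite{Sa}, it is $\P(1^3,2)$, a cubic in $\P(1^4,2)$, a quartic in $\P(1^3,2,2)$, or a sextic in $\P(1,1,2,2,3)$. The coordinates of weight $1$ define an equivariant map that has rational fibers of positive dimension or is birational onto~$\P^3$.
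\end{proof}

\section{Gorenstein threefolds of small genus}\label{small}

In this section and the next one, $X$ is a Gorenstein $G$-Fano threefold that is not fibered. Its Picard rank is at most $4$ by~\cite{Pr13}. Since $G\not\subset\mathrm{GL}_3(\Z)$, the Picard rank is~$1$.

\begin{lemma}\label{index2}
If the index of $X$ is greater than $1$, then $X$ is as in Theorem~\ref{main}\textup{(iii)}, or is given by~\eqref{e1} or~\eqref{e2}.
\end{lemma}
\begin{proof}
The actions of $G$ on $\P^3$ are $\P(W_4)$ and $\P(I\oplus W_3)$, and the latter is fibered. The only action on $\P^4$ is $\P(2I\oplus W_3)$, which contains no irreducible invariant quadrics or cubics. It remains to consider del Pezzo threefolds of degree $1$, $2$, $4$ and $5$, see~\cite{Pr13}. In degree $5$ the threefold is smooth with automorphism group $\mathrm{PGL}_2(\C)$. In degree $4$ the group $G$ preserves each quadric of a pencil in $\P^5$. This happens only in $\P(3I\oplus W_3)$, and then $X$ is a cone. In degrees $2$ and $1$ we write down the invariant equation in $\P(1^4,2)$ or $\P(1^3,2,3)$. The coefficients normalized to $1$ in~\eqref{e1} and~\eqref{e2} are non-zero because $X$ is terminal.
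\end{proof}

From now on let $X$ have index $1$ and genus $g$, so that $d=2g-2$ and $h=g+2$. Then $g\leqslant10$ or $g=12$, see~\cite{Na,JR}. Invariant Weil classes on $X$ are Cartier, so that
\begin{equation}\label{cl}
\Cl(X)^G=\Z\cdot H.
\end{equation}

\begin{lemma}\label{low}
Either $X$ is as in Theorem~\ref{main}\textup{(v)}, or $X$ is given by~\eqref{e3} or~\eqref{e4}, or $g\geqslant7$ and $H$ is very ample.
\end{lemma}
\begin{proof}
A non-empty base locus of $|H|$ is a singular point or a smooth rational curve~\cite{Sh}. So $|H|$ is free by Lemma~\ref{fixed}. If $X$ is hyperelliptic with $g\geqslant4$ or trigonal with $g\geqslant5$, its anticanonical image lies on a canonically defined scroll or Veronese cone~\cite{PCS}. The ruling, or the class of half a hyperplane section, then contradicts~\eqref{cl}.

If $g=2$, then $X$ is a sextic double solid. It cannot cover $\P(W_4)$, since the center of $\mathrm{SL}_2(\mathbf{F}_7)$ would act as the Galois involution, so that $G$ would not lift to~$X$. Thus we get~\eqref{e3}. If $g=3$, then $V=2I\oplus W_3$, and $X$ is a quartic $b(s,t)=f_4$. The form $b$ has no multiple roots by Lemma~\ref{fixed}, and we get~\eqref{e4}. If $g=4$, then $X$ is an intersection of an invariant quadric and an invariant cubic. Since $X$ is not a cone, $V=W_6$.

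For $g\geqslant5$ the ideal of $X$ is generated by a space of quadrics $I_2\subset\Sym^2V$. Let $g=5$. A general quadric of the net $\P(I_2)$ is smooth. Indeed, otherwise its vertex lies in the finite set $\mathrm{Sing}(X)$ by Bertini's theorem, so that all the quadrics have a common vertex. Thus the discriminant is a non-zero invariant of degree~$7$, and so $G$ acts trivially on $I_2$. But a seven-dimensional representation with a non-degenerate invariant quadratic form is $W_7$, $I\oplus W_6$ or $I\oplus W_3\oplus W_3^\vee$, and has at most two independent invariant quadrics.

Let $g=6$. Then $\dim I_2=6$, and $j=\dim I_2^G$ is $0$, $3$ or $6$. Put $m=\dim V^G\in\{0,1,2,5\}$. Since $X^G$ is finite, $j\geqslant m-1$. If $m=5$, then $j=6$ and $X$ is a cone. If $m\leqslant2$ and $j\geqslant3$, then $I_2$ contains a form in the invariant coordinates, which has rank at most~$2$. This is impossible. Hence $j=0$, the representation $V$ is $W_8$ or $I\oplus W_7$, and $I_2=W_6$. Then $V\otimes I_2$ has no invariants. On the other hand, it surjects onto the space of cubics through $X$, of dimension $120-77=43$. The kernel has dimension $5$, so it contains an invariant. This is a contradiction.
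\end{proof}

\section{Gorenstein threefolds of large genus}\label{large}

Now let $g\geqslant7$. We begin with smooth threefolds.

\begin{lemma}\label{smooth}
Let $Z$ be a smooth Fano threefold of Picard rank $1$, index $1$ and genus $g\geqslant7$. If $g=8$, then $Z$ has no automorphisms of order $7$. If $G$ acts faithfully on $Z$, then $Z\cong V_{22}$.
\end{lemma}
\begin{proof}
By~\cite[Theorem~1.1.1 and \S4.3]{KPS}, the group $\Aut(Z)$ acts faithfully on a curve of genus $7$ if $g=7$, on a smooth cubic threefold if $g=8$, and on an abelian surface if $g=10$. A smooth cubic threefold has no automorphisms of order~$7$, see~\cite{GL}. The group $G$ acts neither on a curve of genus $7$, by the Hurwitz formula, nor on an abelian surface.

If $g=9$, then $Z$ is a linear section of codimension $3$ of $\mathrm{LGr}(3,U)$, $\dim U=6$, and the embedding is canonical~\cite{Mu,KPS}. So $U$ is a symplectic representation of $\mathrm{SL}_2(\mathbf{F}_7)$, and the primitive part of $\Lambda^3U$ has a three-dimensional subrepresentation. If $U$ is faithful, the center acts on the latter with determinant $-1$, which is absurd. Otherwise $U=W_3\oplus W_3^\vee$, and the primitive part is $2I\oplus2W_6$, again a contradiction. If $g=12$, then $Z$ is the variety of polar hexagons of a plane quartic preserved by $\Aut(Z)$, see~\cite{Mu}, and this must be the Klein quartic.
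\end{proof}

For a singular point $p$ of $X$ let $T^1_p$ be its space of first order deformations. The stabilizer of $p$ acts trivially on the line $T^1_p/\mathfrak{m}_pT^1_p$ if and only if it preserves a local equation. The following argument comes from~\cite{NS,Na}, see also~\cite{FL}.

\begin{lemma}\label{smoothing}
The map $\Ext^1(\Omega_X,\OO_X)\to\bigoplus_pT^1_p/\mathfrak{m}_pT^1_p$ is surjective. If for a subgroup $\Gamma\subset G$ the stabilizer of every singular point preserves its local equation, then $\Gamma$ acts faithfully on a smooth Fano threefold of Picard rank $1$, index $1$ and genus~$g$.
\end{lemma}
\begin{proof}
Let $X^o$ be the smooth locus, let $\pi$ be a log resolution with exceptional divisor $E=\bigcup E_p$, and put $\mathcal{F}=\Omega^2(\log E)(-E)\otimes\pi^*\OO_X(H)$. Then $H^2(\mathcal{F})=0$ by~\cite{St}. So
$$\Ext^1(\Omega_X,\OO_X)=H^1(X^o,T_{X^o})\longrightarrow\bigoplus\nolimits_pH^2_{E_p}(\mathcal{F})$$
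is surjective. It factors through $\OO_p$-linear maps $T^1_p\to H^2_{E_p}(\mathcal{F})$. These are non-zero by~\cite[Theorem~1.1]{NS}, since the singularities are not rigid. The module $T^1_p$ is cyclic, so their kernels lie in $\mathfrak{m}_pT^1_p$. This proves the first assertion.

Under the second assumption there is a $\Gamma$-invariant first order deformation with non-zero image in each $T^1_p/\mathfrak{m}_pT^1_p$. One has $\Ext^2(\Omega_X,\OO_X)=0$ by~\cite{Na}. So the deformation space and its $\Gamma$-fixed locus are smooth, and we get an equivariant smoothing. It preserves the Picard group by~\cite{JR}.
\end{proof}

\begin{lemma}\label{bound}
The number of singular points of $X$ is at most $18$, $15$, $12$, $10$, $6$ for $g=7$, $8$, $9$, $10$, $12$, respectively.
\end{lemma}
\begin{proof}
These are the values of $h^1(T)-h^0(T)$ for a smoothing. They equal $\dim\Ext^1(\Omega_X,\OO_X)-\dim\Aut(X)$. By Lemma~\ref{smoothing} it suffices to show that $\Aut(X)$ is finite.

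Otherwise let $R$ be a minimal non-trivial connected subgroup normalized by $G$. It has a dense orbit because $X$ is not fibered, and by minimality $G$ acts on $R$ non-trivially. The rank of $R$ is at most $3$. So $R$ is a vector group or a simple group of rank at least~$2$. In the former case $G$ acts on the dense orbit $\C^3$ linearly, and $X$ is fibered. In the latter case either $X$ is homogeneous and has index greater than $1$, or $R$ is of type $A_2$ and its dense orbit has a canonical map to $\P^2$ with rational fibers. Both are impossible.
\end{proof}

\begin{proposition}\label{high}
If $g\geqslant7$, then $X\cong V_{22}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{smooth} we may suppose that $X$ is singular. By Lemmas~\ref{fixed} and~\ref{bound}, the stabilizer $\Gamma$ of a singular point $p$ is $\SS_4$, $F_{21}$ or~$\A_4$. The tangent space is a sum of an irreducible representation with coordinates $x,y,z$ and a character $\psi$ with coordinate~$t$. Let $\chi$ be the character of the local equation.

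If the quadratic part of the equation is $t^2$, then there is a non-zero cubic term in $x,y,z$. It must be $xyz$. So $\chi=\psi^2$ is trivial on elements of order $3$, and thus $\chi=1$. Otherwise the quadratic part is non-degenerate in $x,y,z$. Then either $\Gamma=\SS_4$ and $\chi=1$, or $\Gamma=\A_4$ and $\chi$ is a power of~$\psi$.

If $\chi=1$ at all singular points, then $g=12$ by Lemmas~\ref{smoothing} and~\ref{smooth}. This contradicts Lemma~\ref{bound}. So $\mathrm{Sing}(X)$ is one orbit of length $14$ with $\psi\neq1$, and $g\leqslant8$. An element of order $7$ acts on this orbit freely, so the same two lemmas exclude $g=8$.

Thus $g=7$, $\dim V=9$ and $\dim I_2=10$. Since $V$ generates the $1$-jets at $p$ and $\psi\neq1$, it contains a non-trivial character of $\A_4$. So it contains $W_6$ or $W_8$. If $V=I\oplus W_8$, then $I_2$ contains both invariants of $\Sym^2V$, hence the square of a linear form. If $V=3I\oplus W_6$, then $\dim I_2^G\geqslant2$, so $I_2$ contains a form in the three invariant coordinates. It has rank $3$, and the projection to the corresponding conic contradicts~\eqref{cl}.

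It remains to consider $V=W_3\oplus W_6$. Write a point of $\P^8$ as a pair consisting of a vector $v$ and a symmetric $3\times3$ matrix~$M$. Every ten-dimensional subrepresentation of $\Sym^2V$ contains its unique three-dimensional summand. This means that $Mv=0$ on $X$. So the adjugate matrix of $M$ equals $\varphi\, vv^T$ for a rational function~$\varphi$. By~\eqref{cl}, the vector $v$ does not vanish along a divisor, so $\varphi$ is constant. If $\varphi=0$, then $M$ maps $X$ to a Veronese surface, which contradicts~\eqref{cl}. Otherwise rescale $v$ so that $\varphi=-1$. The sum of $M$ and the skew-symmetric matrix corresponding to $v$ then has zero adjugate. Hence $X$ lies in the Segre variety $\P^2\times\P^2$, and the two projections contradict~\eqref{cl}.
\end{proof}

\section{Non-Gorenstein threefolds}\label{nonG}

Until the end of~\S\ref{game} we assume that
\begin{equation}\label{assume}
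\begin{minipage}{0.85\textwidth}
$X$ is a $G$-Fano threefold that is neither fibered nor $G$-birational to a Gorenstein $G$-Fano threefold.
\end{minipage}
\end{equation}
In the notation of Lemma~\ref{local}, Riemann--Roch~\cite{Re} and vanishing give
\begin{equation}\label{rr}
c_1c_2=24-\tfrac32N,\qquad d=2h-6+\tfrac12N,\qquad h^0(2H)=h+2d+2.
\end{equation}
Degrees of curves and divisors lie in $\frac12\Z$.

\begin{lemma}\label{evaluation}
For a non-Gorenstein point $p$, the map $V\to\OO_X(H)\otimes\C(p)$ is non-zero on every subrepresentation of dimension at least $2$. In particular, $\dim V^G\leqslant1$ and $h\neq2$.
\end{lemma}
\begin{proof}
There is a divisor over $p$ with discrepancy $\frac12$ along which all sections in the kernel have multiplicity at least $\frac32$. Apply Lemma~\ref{mobile}. The map vanishes on $V^G$ by Lemma~\ref{local}(i).
\end{proof}

We call $X$ \emph{special} if its non-Gorenstein points form a single orbit of $7$ or $8$ half-points.

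\begin{lemma}\label{index}
Suppose that $N\geqslant9$ or $X$ is special. Then every class in $\Cl(X)^G$ is numerically an integer multiple of~$H$. A non-zero torsion class is non-Cartier at exactly $8$ points of the basket.
\end{lemma}
\begin{proof}
Let $D\equiv-tH$, $0\leqslant t\leqslant\frac12$, be a non-zero class that is non-Cartier at $n$ points of the basket. All its cohomology vanishes, so
\begin{equation}\label{chi}
1-\frac n8=\frac{t(1-t)(1-2t)d+t\,c_1c_2}{12}.
\end{equation}
For $t=0$ this gives the second assertion. Suppose that $H\equiv qA$ with $q\geqslant2$. If $q$ is even, then the torsion class $T=K_X+qA$ has $n=N$. So $N=8$ and $X$ is special. Then one of $-A$ and $T-A$ has $n=8$ and $t>0$, contrary to~\eqref{chi}. If $q$ is odd, then $K_X+(q-1)A$ has $n=N$ and $t=1/q$. So $N=7$. The right-hand side of~\eqref{chi} is at least $\frac38$ for $q=3$. For $q\geqslant5$ it is at least $\frac12$, because $d\geqslant q^3/2$. This is a contradiction.
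\end{proof}

For an involution $\sigma\in G$ let $F_\sigma$ be the union of the surfaces fixed pointwise by~$\sigma$. Put $k=H^2\cdot F_\sigma$ and $F=\sum_\sigma F_\sigma$. Different $F_\sigma$ have no common components. By Lemma~\ref{local}(ii), one has $k\geqslant\frac12$ unless $X$ is special with $N=8$. At a general point of $F_\sigma$, the involution $\sigma$ acts on the fiber of $\OO_X(mH)$ by $(-1)^m$. Thus every section from $V^G$ vanishes on $F$, and every $\sigma$-anti-invariant section of $2H$ vanishes on~$F_\sigma$.

\begin{lemma}\label{nonvanishing}
One has $h\neq0$.
\end{lemma}
\begin{proof}
Suppose that $h=0$. Then $N\geqslant13$ and $d\leqslant\frac32$, and $R=H^0(2H)$ has dimension $2d+2\in\{3,4,5\}$.

Suppose first that $G$ acts on $R$ trivially. The map given by $|2H|$ is not generically finite, since $8d<168$. If its image is a curve, there is an invariant pencil of divisors of degree at most $d$. This is impossible: by Lemma~\ref{index} and Riemann--Roch, such a class is numerically equivalent to $H$ and has at most one section. So the image is a surface of degree at least $2d$, and a general fiber has degree at most $4d/2d=2$. It has at most four components, so $G$ acts faithfully on each of them. A general section from $R$ cuts out a non-zero invariant effective divisor of degree at most $4$ on the normalization of a component. This is impossible.

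So $R$ contains $W_3$. Let $s\in W_3$ be the vector fixed by an involution~$\sigma$. It is anti-invariant under the four involutions commuting with $\sigma$, so $4k\leqslant2d$. By Lemma~\ref{index}, the number $21k/d$ is an integer. Hence $k=\frac12$, $d=\frac32$ and $N=15$. In particular, $F_\sigma$ is irreducible. The section $s$ does not vanish on it: otherwise all of $W_3$ would vanish on $F$, whose degree exceeds~$2d$.

Since $N$ is odd, there is a half-point $p$ fixed by a subgroup $\SS_4$. We may assume that $\sigma$ changes the sign of $x$ in the coordinates of Lemma~\ref{local}(ii). The section $s$ vanishes on $y=0$ and $z=0$. So the curve it cuts out on $F_\sigma$ has two different components through $p$, the $y$-axis and the $z$-axis. This curve has degree $2k=1$, so it is the sum of these two components. Therefore, the leading terms of the sections from $W_3$ span
$$\langle yz,zx,xy\rangle\otimes(\partial_x\wedge\partial_y\wedge\partial_z)^{2}.$$
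After rescaling the coordinates, a transposition from $\SS_4$ lifts to a map $(x,y,z)\mapsto c(y,x,z)$ with $c^4=1$. Its trace on the above space is $1$, whereas its trace on $W_3$ is~$-1$.
\end{proof}

\begin{proposition}\label{dichotomy}
Either $V=W_3$, or $X$ is special and $h\geqslant4$.
\end{proposition}
\begin{proof}
If $X$ is special, then $h\geqslant2$ by~\eqref{rr}, and we are done by Lemma~\ref{evaluation}. Otherwise there is a $G$-fixed half-point, or $N\geqslant14$. In the former case the kernel of the map from Lemma~\ref{evaluation} is a subrepresentation, so $h\leqslant4$.

In the latter case the sheaf $T_X$ is semistable, cf.~\cite{Ka}. Indeed, a maximal destabilizing subsheaf is $G$-invariant. By Lemma~\ref{index} it gives a subsheaf of $\Omega_X^{[1]}$ or $\Omega_X^{[2]}$ of rank one and numerical class $jH$ with $j\geqslant0$. For $j>0$ this contradicts Bogomolov--Sommese vanishing. For $j=0$ it gives a non-zero reflexive form on a terminal Fano cover of $X$, which is also impossible; see~\cite{GKKP} for both. Now Bogomolov's inequality $d\leqslant3c_1c_2$ and~\eqref{rr} give $h\leqslant4$.

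Thus if $V\neq W_3$, then $h$ is $1$ or $4$, and $V^G\neq0$. An invariant section vanishes on $F$, so $d\geqslant21k\geqslant\frac{21}2$. But $d\leqslant\frac{19}2$ by~\eqref{rr}.
\end{proof}

\section{Elliptic fibrations}\label{elliptic}

Suppose that $V=W_3$. By Lemma~\ref{mobile}, the system $\M=|H|$ is mobile and $(X,\M)$ is canonical. Let $\pi\colon Y\to X$ be an equivariant terminal modification of this pair. Then $\M_Y=|-K_Y|$ is Cartier and has only isolated base points. Since $h=3$, it is not big, so it is free. It defines a surjective morphism $\phi\colon Y\to\P^2$, as $G$ preserves no rational plane curve. The preimage of a general line is a smooth K3 surface on which $\M_Y$ cuts out a complete elliptic pencil.

Hence the Jacobian of the generic fiber of $\phi$ has a minimal Weierstrass equation whose coefficients are forms of degrees $8$ and $12$. They are unique up to scaling, and thus $G$-invariant. The equation is
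\begin{equation}\label{weier}
\eta^2=\xi^3+af_4^2\,\xi+bf_4^3+cf_6^2.
\end{equation}
By Lemma~\ref{evaluation}, near a non-Gorenstein point $p$ a basis of $V$ can be taken as the coordinates $x,y,z$. So $\pi^{-1}(p)$ surjects onto $\P^2$. If $p$ is a half-point, then $\pi^{-1}(p)$ gives a rational section of~$\phi$.

\begin{lemma}\label{section}
The threefold $X$ has a $G$-fixed half-point.
\end{lemma}
\begin{proof}
The discriminant of~\eqref{weier} is an invariant of degree $24$, so it is not divisible by $f_{21}$. Thus the fiber of $\phi$ over a general point of the line $\ell_\sigma$ fixed by an involution $\sigma$ is irreducible. Suppose that some non-Gorenstein point is fixed by~$\A_4$. By Lemma~\ref{local}(ii), a component of $F_\sigma$ dominates $\ell_\sigma$. So $\sigma$ fixes these fibers pointwise. They meet $\pi^{-1}(p)$ for every non-Gorenstein point $p$. Hence all involutions fix $p$, and we are done.

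Otherwise $X$ is special with $N=8$. We get eight sections $P_i$, which are disjoint over a general line. So the coordinate $\xi_{ij}$ of the point $P_i-P_j$ of~\eqref{weier} is a quartic form. For distinct $i,j,l$, let $c_{ijl}$ be the slope of the line through $P_i-P_j$, $P_j-P_l$ and $P_l-P_i$, cf.~\cite{LP}. Then $c_{ijl}^2=\xi_{ij}+\xi_{jl}+\xi_{li}$, so $c_{ijl}$ is a quadratic form. In terms of the Weierstrass function $\zeta$, up to a common factor one has
$$c_{ijl}=\zeta(u_i-u_j)+\zeta(u_j-u_l)+\zeta(u_l-u_i).$$
So the forms $c_{ijl}$ make up an alternating cocycle on the set of eight points. Such a cocycle is an equivariant map $\Lambda^2W_7\to\Sym^2W_3=W_6$, and therefore vanishes. Then the six distinct points $P_2-P_l$, $l\geqslant3$, lie on the horizontal line through $P_1-P_2$. This is impossible on a plane cubic.
\end{proof}

\begin{proposition}\label{sextic}
The threefold $X$ is $G$-birational to a hypersurface~\eqref{e5}.
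\end{proposition}
\begin{proof}
By Lemma~\ref{section}, the fibration $\phi$ has an invariant section. So $X$ is $G$-birational to~\eqref{weier}, where $G$ acts trivially on $\xi$ and~$\eta$. If $c=0$, the substitution $\xi=uf_4$, $\eta=wf_4$ gives $w^2=(u^3+au+b)f_4$, and $X$ is fibered. So we may rescale $\xi$ and $\eta$ to get $c=-\frac{27}4$.

Consider~\eqref{e5} as a plane cubic over $\C(\P^2)$. It has an invariant point at infinity. Its equation is quadratic in $y_1-y_2$, and the discriminant is a quartic in $y_1+y_2$. The invariants of this quartic give the Weierstrass form
$$\eta^2=\xi^3-3\alpha\beta f_4^2\,\xi-(\alpha^3+\beta^3)f_4^3-\tfrac{27}4f_6^2.$$
It remains to solve the equations $3\alpha\beta=-a$ and $\alpha^3+\beta^3=-b$.
\end{proof}

\section{Seven or eight half-points}\label{game}

The second case of Proposition~\ref{dichotomy} is excluded by an equivariant two-ray game, cf.~\cite{Ta}.

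\begin{proposition}\label{nospecial}
There is no special threefold with $h\geqslant4$ satisfying~\eqref{assume}.
\end{proposition}
\begin{proof}
Let $Y\to X$ be the blow up of the $N$ half-points, let $E=\sum E_i$ be the exceptional divisor, and put $L=-K_Y$. Then $Y$ is Gorenstein, and $H^0(L)=V$. By Lemma~\ref{evaluation}, the system $|L|$ maps each $E_i$ isomorphically onto a plane. Its base locus is thus disjoint from $E$, so $L$ is nef. One has
$$\delta=L^3=2h-6>0,\qquad L^2\cdot E=N,\qquad L\cdot E^2=-2N.$$
By~\cite{Sh} applied to the anticanonical model, and by Lemma~\ref{fixed}, the system $|L|$ is free. If $V^G\neq0$, then $L-E$ is effective, and so $\delta\geqslant N$. This excludes $h=4$ and $h=5$, so that $\delta\geqslant6$.

By Lemma~\ref{index}, the numerical classes of $\Cl(Y)^G$ are generated by $L$ and $E/t$. Here $t=1$, unless $N=8$ and $\Cl(X)^G$ has torsion, in which case $t=2$. All these classes are Cartier. Consider the second invariant extremal ray of~$Y$. There are two cases, and in each we get an invariant divisor $D\equiv\alpha L-\beta E$ with $\alpha,\beta>0$.

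\emph{Case \textup{(a)}: the anticanonical morphism contracts no divisors.} After a possible flop we get a $K$-negative equivariant extremal contraction. By~\eqref{assume} it contracts a divisor $D$ and gives a non-Gorenstein $G$-Fano threefold $X'$. By the classification of such contractions~\cite{Cu,Pr21}, the divisor $D$ becomes after the flop a disjoint union of $N'$ planes contracted to half-points. The threefold $X'$ satisfies~\eqref{assume} and has the same value of $h$, so it is special by Proposition~\ref{dichotomy}. The form $L\cdot D_1\cdot D_2$ on $\Cl(Y)^G$ is preserved by the flop. Its determinant is
$$-N(2\delta+N)/t^2=-N'(2\delta+N')/t'^2.$$
This number is odd exactly when $N=7$. So $N'=N$ and $t'=t$, and therefore $\beta=1$. The equality $L^2\cdot D=N$ gives $\alpha\delta=2N$.

\emph{Case \textup{(b)}: it contracts a divisor $D$.} The components of $D$ form one orbit. They are contracted to curves, because $L^2\cdot D=0$ and the above form is non-degenerate. A general fiber $f$ is a configuration of type $A_1$ or $A_2$, so $\beta\,E\cdot f=-D\cdot f=2$. Thus $t\beta$ is $1$ or $2$. Also $\alpha\delta=\beta N$. A general member of $|L|$ is a smooth K3 surface containing
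$$e=-\tfrac12L\cdot D^2=\tfrac12\beta N(\alpha+2\beta)$$
disjoint fibers, so $e\leqslant19$.

In both cases $\delta$ divides $2N$. Let $N=7$. Then $\delta=14$ and $\alpha=1$, so the image of $D$ is an invariant member of $|H|$. It contains $F$, and equals $F$ by Lemma~\ref{index}. Hence $21k=d=\frac{35}2$, which is impossible.

Let $N=8$. The stabilizer $F_{21}$ of $E_1$ acts on this plane irreducibly, and preserves the curve $C=D\vert_{E_1}$ of degree $\alpha+2\beta$. In case~(b) the triple $(\delta,\alpha,\beta)$ is $(8,1,1)$, $(8,2,2)$ or $(16,1,2)$, and $e$ is $12$, $48$ or $40$. So $e=12$, and $C$ is the only invariant cubic, which is a triangle. The image of its side under $|L|$ is a line with stabilizer of order~$7$. Thus the image of $D$ contains $24$ lines, while its degree is at most~$e$.

In case~(a) one has $\delta\in\{8,16\}$ and $\deg C\leqslant4$. The group $F_{21}$ preserves one component $D_1$ of $D$ and permutes the other seven transitively. So $C\subset D_1$. The curve $C$ spans $E_1$, and $|L|$ maps $D_1$ onto a plane. Hence $D_1$ and $E_1$ have the same image. Therefore, $|L|$ maps the anticanonical model two-to-one onto a threefold of minimal degree $\delta/2\geqslant4$, see~\cite{PCS}. This threefold contains planes, so it is a scroll. Its ruling gives an invariant pencil on $X$ of degree less than $d$, contrary to Lemma~\ref{index}.
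\end{proof}

Propositions~\ref{dichotomy}, \ref{sextic} and~\ref{nospecial} show that every threefold satisfying~\eqref{assume} is $G$-birational to a hypersurface~\eqref{e5}. Together with Lemmas~\ref{fibered}, \ref{index2}, \ref{low} and Proposition~\ref{high}, this proves Theorem~\ref{main}.

\section{Rationality}\label{rat}

\begin{lemma}\label{sing}
The hypersurfaces \eqref{e1}--\eqref{e5} are terminal Fano threefolds. The hypersurfaces~\eqref{e1} and~\eqref{e4} are smooth, and so are~\eqref{e2} and~\eqref{e3} for all but at most two values of~$a^3$.
\end{lemma}
\begin{proof}
The curves $f_4=0$ and $f_6=0$ are smooth and meet transversally. So the function $f_6^2/f_4^3$ has $3-(-4-18-24)=49$ critical points on their complement, counted with multiplicities. The points of the orbits of length $21$ and $28$ are critical, because their stabilizers act irreducibly on the tangent planes. Hence these are all the critical points, and they are non-degenerate.

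Partial derivatives show that the singular points of~\eqref{e2}, \eqref{e3} and~\eqref{e5} lie over these $49$ points, apart from the three half-points of~\eqref{e5}. By non-degeneracy they are of type $A_1$, or possibly $A_2$ for~\eqref{e5} with $\alpha\beta=0$. For~\eqref{e2} and~\eqref{e3} they also satisfy $4a^3f_4^3+27f_6^2=0$. Smoothness of~\eqref{e1} and~\eqref{e4} is clear.
\end{proof}

The next lemma uses Shokurov's conjecture, proved in~\cite{CKPZ}: a standard conic bundle over a rational surface $S$ with discriminant $\Delta$ is non-rational if $|2K_S+\Delta|\neq\varnothing$.

\begin{lemma}\label{conic}
A rational $G$-conic bundle has a rational section.
\end{lemma}
\begin{proof}
Pass to an equivariant standard model~\cite{Av}, and run the equivariant $(K_S+\frac12\Delta)$-MMP. A smooth rational component of $\Delta$ has intersection at least $2$ with the rest of $\Delta$. So only $(-1)$-curves are contracted. If $2K_S+\Delta$ becomes nef, then it is effective by Riemann--Roch, and the threefold is non-rational.

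Otherwise we reach $\P(W_3)$ or $S_2$ with $-(2K_S+\Delta)$ ample. Then $\Delta$ is empty, or is the Klein quartic in $\P(W_3)$. The Klein quartic has no invariant connected \'etale double cover: its Galois group over the quotient by $G$ would be generated by elements of orders $2$ and $3$ with product of order $7$, hence would be $\mathrm{SL}_2(\mathbf{F}_7)$, whose only involution is central. So the Brauer class of the generic fiber is unramified, and thus trivial.
\end{proof}

The fibrations of Theorem~\ref{main}(ii) with $n\geqslant3$ are non-rational by~\cite[Corollary~1.11]{Kr}. Smooth quartic double solids~\cite{Vo}, smooth double Veronese cones~\cite{Gr}, smooth sextic double solids and quartics~\cite{IP}, and quasi-smooth sextics in $\P(1^3,2,2)$, see~\cite{CP}, are non-rational as well. The pencil of Theorem~\ref{main}(v) contains the smooth $\SS_7$-invariant threefold, whose intermediate Jacobian is not a product of Jacobians of curves~\cite{Be}. This is an open condition, so the pencil has only finitely many rational members. Together with Lemmas~\ref{sing} and~\ref{conic}, this proves Corollary~\ref{cremona}.

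\end{document}
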